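\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\osym}{\mathrm{O}\Lambda}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\ct}{\mathrm{ct}}

\title{A short proof of the odd Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis showed that three definitions of the odd Schur functions agree, and that these functions multiply according to a signed Littlewood-Richardson rule. We derive both theorems from one identity, an odd counterpart of the identity in Stembridge's proof of the classical rule. Unwanted tableaux no longer cancel in pairs, but they fall into classes whose sums are killed by an odd divided difference operator. The only results we quote are the basic relations among these operators.
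\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Introduction}
%

\subsection{The classical argument}

In commuting variables, the Schur polynomial $s_\lambda$ is a quotient of alternants $a_{\lambda+\delta}/a_\delta$, where $\delta=(n-1,\ldots,1,0)$. It is also the generating function of the semistandard tableaux of shape $\lambda$. Stembridge \cite{Stembridge} obtains the agreement of these descriptions, together with the Littlewood-Richardson rule, from the expansion
\begin{equation*}
a_{\mu+\delta}\sum_{T}x^{\ct(T)}=\sum_{T}a_{\mu+\ct(T)+\delta},
\end{equation*}
in which $T$ runs over the tableaux of a fixed shape and $\ct(T)$ is the content of $T$. On the right, the tableaux which violate a lattice condition cancel under the involutions of Bender and Knuth \cite{BK72}. Related cancellation proofs appear in \cite{Gasharov} and \cite{RS}. See also Littelmann's generalization of the rule \cite{Littelmann} and its treatment by Demazure characters in \cite{Walton}.

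\subsection{The odd setting}

Odd symmetric functions, introduced by Ellis, Khovanov, and Lauda \cite{EK}, \cite{EKL}, are built from anticommuting variables. Odd Schur functions can be defined by signed Kostka numbers \cite{EK}, by odd divided differences \cite{EKL}, or as sums over tableaux \cite{Ellis}. Ellis \cite{Ellis} identified the three definitions and found the structure constants.

His proof of the product rule uses the plactic monoid, a bijection from the proof of the even rule \cite[Section 5.2]{Fulton}, and the signed RSK correspondence of \cite{EK}. His comparison of the definitions uses two odd Pieri rules and the action of an involution on odd Schur functions. Li \cite{Li} gave a second derivation of the rule by way of a $q$-analogue of the Poirier-Reutenauer Hopf algebra, which again rests on Knuth equivalence and RSK. A later account of odd Schur polynomials is given by Brundan and Kleshchev \cite[Section 6]{BrK}.

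We adapt Stembridge's argument instead. It does not carry over word for word, because exchanging two exponents in an odd alternant can change it by more than a sign, and cancellation in pairs fails (Example \ref{ex-no-pairs}). The remedy is to sum over \emph{all} refillings of the boxes that a Bender-Knuth involution would refill. Such a sum factors, and each factor lies in the kernel of an odd divided difference operator. Since this kernel is a ring, no sign has to be computed in the cancellation. We use no insertion algorithm, Pieri rule, or Hopf structure, and we do not assume the even rule.

\subsection{Outline}

Section \ref{sec-review} sets up the operators, the tableaux, and the three definitions. Section \ref{subsec-cancel} contains the cancellation argument, and Section \ref{subsec-comparison} deduces the first of Ellis's theorems.

\begin{unthm}
The Kostka, odd-symmetrized, and plactic odd Schur functions are equal.
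\end{unthm}

\noindent In Section \ref{sec-lr} we read off the second from the same identity. The box counts $N$ and $N^<$ are defined in Section \ref{subsec-tableaux}.

\begin{unthm}
The coefficient of $s_\lambda$ in the product $s_\mu s_\nu$ of odd Schur functions is the sum of $(-1)^{N(\mu)+N(\lambda)+N^<(S)}$ over the semistandard tableaux $S$ of shape $\lambda/\mu$ and content $\nu$ with Yamanouchi row word.
\end{unthm}

%
\section{Review of odd polynomials and tableaux}\label{sec-review}
%

\subsection{Odd divided differences}

Fix $n\geq1$. The ring $\opol_n$ is generated over $\Z$ by $x_1,\ldots,x_n$, subject to $x_ix_j=-x_jx_i$ for $i\neq j$. We give each $x_i$ degree $1$ and put $y_i=(-1)^{i-1}x_i$; this is the element $\widetilde{x}_i$ of \cite{Ellis}. For an exponent vector $\alpha$ and a word $w=w_1\cdots w_k$, write
\begin{equation*}
x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n},\qquad
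y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n},\qquad
y_w=y_{w_1}\cdots y_{w_k}.
\end{equation*}
Let $f\mapsto\overline{f}$ be the involutive ring automorphism given by $\overline{y_i}=y_{n+1-i}$.

A permutation $\pi\in S_n$ acts by the ring automorphism $x_j\mapsto\mathrm{sgn}(\pi)x_{\pi(j)}$. We write $s_i$ for the simple transpositions and $f^{w_0}$ for the image of $f$ under the longest element. For $1\leq i<n$, the \textit{odd divided difference operator} $\partial_i$ is the additive operator which sends $x_i$ and $x_{i+1}$ to $1$, sends the other $x_j$ to $0$, and obeys the Leibniz rule
\begin{equation*}
\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
\end{equation*}
These operators are well defined and satisfy
\begin{equation}\label{eqn-braid}
\partial_i^2=0,\qquad
\partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1},\qquad
\partial_i\partial_j=-\partial_j\partial_i\quad(|i-j|>1),
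\end{equation}
as is checked directly in \cite[Section 2.1]{EKL}. The ring of \textit{odd symmetric polynomials} is $\osym_n=\bigcap_i\ker\partial_i$. Put
\begin{equation*}
\partial_{w_0}=\partial_1(\partial_2\partial_1)\cdots(\partial_{n-1}\cdots\partial_1),\qquad
A(f)=(-1)^{\binom n3}\partial_{w_0}(x^\delta f).
\end{equation*}
The following elementary facts are essentially in \cite{EKL}. We include their proofs.

\begin{lem}\label{lem-operators}
Let $1\leq i<n$.
\begin{enumerate}
\item The kernel of $\partial_i$ is a subring. It contains every monomial which has the same degree in $x_i$ as in $x_{i+1}$, and it contains $g_k=\sum_{a+b=k}y_{i+1}^ay_i^b$ for all $k\geq0$.
\item The operator $\partial_{w_0}$ vanishes on $\ker\partial_i$.
\item We have $A(fg)=A(f)g$ for $g\in\osym_n$, and $A(1)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Leibniz rule, the kernel is a subring containing $x_ix_{i+1}$ and the $x_j$ with $j\neq i,i+1$. The same rule gives $\partial_i(x_i^{k+1})=\sum_{a+b=k}(-x_{i+1})^ax_i^b=\pm g_k$, and $\partial_i^2=0$.

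(2) Some reduced word for $w_0$ ends in $s_i$, and any two reduced words are related by braid moves. So by \eqref{eqn-braid}, $\partial_{w_0}$ is up to sign a product whose rightmost factor is $\partial_i$.

(3) The first claim is the Leibniz rule. For the second, apply $\partial_1,\ldots,\partial_{n-1}$ in turn to $x^\delta$. Up to sign, $\partial_i$ is applied to $px_iq$, where
\begin{equation*}
p=x_1^{n-2}\cdots x_{i-1}^{n-i},\qquad q=x_i^{n-i-1}x_{i+1}^{n-i-1}x_{i+2}^{n-i-2}\cdots x_n^0.
\end{equation*}
Both $p$ and $q$ lie in $\ker\partial_i$, so the result is $(-1)^{\deg p}pq$. We end with the staircase monomial in $n-1$ variables, and the exponents of $-1$ add up to $\sum_{k=0}^{n-2}k^2\equiv\binom{n-1}2\pmod 2$. Since $\binom{n-1}2+\binom{n-1}3=\binom n3$, induction on $n$ gives $A(1)=1$.
\end{proof}

\subsection{Tableaux and box counts}\label{subsec-tableaux}

Diagrams are drawn in the English convention. A \textit{filling} of a skew shape $\theta$ puts a positive integer in each box so that the rows weakly increase. It is a \textit{semistandard tableau} if, in addition, the columns strictly increase. The content $\ct$ of a filling or word lists the multiplicities of $1,2,\ldots$. Let $\SSYT_n(\theta)$ be the set of semistandard tableaux of shape $\theta$ with entries at most $n$, and let $\SSYT(\theta,\alpha)$ be the set of all semistandard tableaux of shape $\theta$ and content $\alpha$. The tableau $T_\lambda$ of shape $\lambda$ has only $r$'s in row $r$.

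The \textit{row word} $w_r(T)$ lists the rows of $T$ from the bottom up, each from left to right. We mostly use its reverse, denoted $u(T)$. Thus \textit{reading order} means top row first, each row from right to left. For a partition $\mu$, a word is \textit{$\mu$-lattice} if $\mu+\ct(v)$ is a partition for each of its prefixes $v$. A filling $T$ is $\mu$-lattice if $u(T)$ is. To say that $w_r(T)$ is \textit{Yamanouchi} is to say that $T$ is $0$-lattice.

We use the box counts of \cite{Ellis}. Let $N(\lambda)$ be the number of pairs $(B,B')$ of boxes of $\lambda$ with $B'$ in a strictly higher row than $B$. Separating the cases in which $B'$ is to the left of, in, or to the right of the column of $B$, we write
\begin{equation}\label{eqn-N}
N(\lambda)=NW(\lambda)+dN(\lambda)+NE(\lambda).
\end{equation}
Extend a filling $S$ of $\lambda/\mu$ to an array $\widehat S$ of shape $\lambda$ by putting $0$ in the boxes of $\mu$. Then $N^<(S)$ counts those pairs $(B,B')$ as above for which $\widehat S(B')<\widehat S(B)$.

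Let $T$ be a filling of $\nu/\kappa$ with content $\lambda-\mu$, where $\mu\subseteq\lambda$ are partitions. Its \textit{companion} is the filling $S$ of $\lambda/\mu$ which has as many $r$'s in row $i$ as $T$ has $i$'s in row $r$. The content of $S$ is $\nu-\kappa$, and the companion of $S$ is $T$, so this is a bijection between the two sets of fillings. The construction and part (1) below are classical; see \cite{vL}. Part (2) accounts for the sign in the odd rule.

\begin{lem}\label{lem-companion}
Let $T$ and $S$ be companions as above.
\begin{enumerate}
\item $T$ is $\mu$-lattice if and only if $S$ is semistandard. Symmetrically, $T$ is semistandard if and only if $S$ is $\kappa$-lattice.
\item If $\lambda$ has at most $n$ rows, then $y^\mu y_{u(T)}=(-1)^{N(\mu)+N(\lambda)+N^<(S)}y^\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_i(r)$ be $\mu_i$ plus the number of $i$'s in the first $r$ rows of $T$. Within a row, the $(i+1)$'s are read before the $i$'s. Hence $T$ is $\mu$-lattice exactly when $m_{i+1}(r)\leq m_i(r-1)$ for all $i,r\geq1$. But $m_i(r)$ is also the number of entries $\leq r$ in row $i$ of $\widehat S$, so these inequalities say that the columns of $S$ strictly increase.

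(2) List the boxes of $\widehat S$ as follows: the $0$'s from top to bottom, then the $1$'s from bottom to top, then the $2$'s from bottom to top, and so on. Their row numbers spell the word $1^{\mu_1}\cdots n^{\mu_n}u(T)$, whose inversions we must count. Of the $N(\lambda)$ pairs $(B,B')$ with $B'$ higher than $B$, those which do not give an inversion are those in which $B'$ is listed first. This happens exactly when $\widehat S(B')<\widehat S(B)$ or both entries are $0$. So there are $N(\lambda)-N^<(S)-N(\mu)$ inversions.
\end{proof}

\subsection{Three definitions of odd Schur functions}\label{subsec-definitions}

Let $h_k=\sum_{i_1\leq\cdots\leq i_k}y_{i_1}\cdots y_{i_k}$ and $h_\alpha=h_{\alpha_1}h_{\alpha_2}\cdots$. The \textit{Kostka} odd Schur functions $s^K_\lambda$ of \cite{EK} are determined by the equations
\begin{equation}\label{eqn-kostka}
h_\alpha=\sum_\lambda K_{\lambda\alpha}s^K_\lambda,\qquad
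K_{\lambda\alpha}=\sum_{S\in\SSYT(\lambda,\alpha)}(-1)^{N(\lambda)+N^<(S)},
\end{equation}
where $\alpha$ and $\lambda$ range over the partitions of a given size. The solution is unique because $(K_{\lambda\alpha})$ is unitriangular for the dominance order. The \textit{odd-symmetrized} functions of \cite{EKL} and the \textit{plactic} functions of \cite{Ellis} are
\begin{equation*}
s^s_\lambda=(-1)^{\binom n3}\bigl(\partial_{w_0}(x^\lambda x^\delta)\bigr)^{w_0},\qquad
s^p_\lambda=(-1)^{dN(\lambda)+N(\lambda)}\sum_{T\in\SSYT_n(\lambda)}y_{w_r(T)},
\end{equation*}
with $s^s_\lambda=0$ if $\lambda$ has more than $n$ rows.

If $\lambda$ has at most $n$ rows, the lexicographically leading term of $s^p_\lambda$ is $\pm y^\lambda$, so these $s^p_\lambda$ are linearly independent. The elements $h_k$, $s^K_\lambda$, and $s^p_\lambda$ are compatible with setting the last variable to zero. An identity among them which holds for every $n$ therefore holds in the ring $\osym$ of odd symmetric functions, the graded inverse limit of the $\osym_n$.

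%
\section{Odd Schur functions from reverse row words}
%

\subsection{Definition and the basic identity}\label{subsec-cancel}

\begin{defn}
For a skew shape $\theta$, let
\begin{equation*}
F_\theta=\sum_{T\in\SSYT_n(\theta)}y_{u(T)}.
\end{equation*}
More generally, for a word $v$, let $F_{\theta,v}$ be the sum of $y_w$ over those $T\in\SSYT_n(\theta)$ for which $u(T)$ has the form $vw$.
\end{defn}

Fix $1\leq i<n$ and $T\in\SSYT_n(\theta)$. Following Bender and Knuth, call an entry $i$ or $i+1$ \textit{paired} if its column contains both letters, and \textit{free} otherwise. An $i$ to the left of a paired $i$ in the same row is paired, since the box beneath it belongs to $\theta$ and must contain $i+1$. Likewise, an $i+1$ to the right of a paired $i+1$ is paired. In reading order, then, a row shows its paired $(i+1)$'s, then its free entries, then its paired $i$'s. The partners of these $i$'s are the paired $(i+1)$'s of the next row. So the subword of $u(T)$ formed by the letters $i$ and $i+1$ is
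\begin{equation}\label{eqn-blocks}
f_1\;i^{p_1}(i+1)^{p_1}\;f_2\;i^{p_2}(i+1)^{p_2}\cdots f_m,
\end{equation}
where the block $f_r$ consists of the free entries of row $r$ and has the form $(i+1)^ai^b$. A free entry is the only $i$ or $i+1$ in its column. We may therefore replace any $f_r$ by any word $(i+1)^{a'}i^{b'}$ of the same length, and obtain a semistandard tableau with the same free boxes.

\begin{lem}\label{lem-kernel}
Suppose that $v$ is empty, or that its last letter is a free $i+1$ in every $T\in\SSYT_n(\theta)$ for which $u(T)$ begins with $v$. Then $F_{\theta,v}\in\ker\partial_i$.
\end{lem}

\begin{proof}
Put two tableaux contributing to $F_{\theta,v}$ in the same class if they have the same free boxes and agree in all other boxes. Fix a class and write $u(T)=vw$ for its members. By hypothesis, the letters $i$ and $i+1$ of $w$ form a tail
\begin{equation*}
f'_r\;i^{p_r}(i+1)^{p_r}\;f_{r+1}\cdots f_m
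\end{equation*}
of \eqref{eqn-blocks}, where $f'_r$ is $f_r$ with a fixed number of initial $(i+1)$'s removed. As $T$ runs over the class, the blocks $f'_r,f_{r+1},\ldots,f_m$ run independently over all words $(i+1)^ai^b$ of certain fixed lengths $k_r,\ldots,k_m$. The other letters of $w$ form a fixed word $z$ and occupy fixed positions, so moving them to the front of $y_w$ costs the same sign throughout the class. The class therefore contributes
\begin{equation*}
\pm\,y_z\;g_{k_r}\;(y_i^{p_r}y_{i+1}^{p_r})\;g_{k_{r+1}}\cdots g_{k_m},
\end{equation*}
which lies in $\ker\partial_i$ by Lemma \ref{lem-operators}(1).
\end{proof}

\begin{prop}\label{prop-main}
For every skew shape $\theta$ and every partition $\mu$ with at most $n$ rows,
\begin{equation}\label{eqn-main}
A(y^\mu)\,F_\theta=\sum_{\substack{T\in\SSYT_n(\theta)\\ T\text{ is }\mu\text{-lattice}}}A(y^\mu y_{u(T)}).
\end{equation}
\end{prop}

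\begin{proof}
Lemma \ref{lem-kernel} with $v$ empty shows that $F_\theta\in\osym_n$. So the left-hand side equals $A(y^\mu F_\theta)$, which is the sum of $A(y^\mu y_{u(T)})$ over all $T\in\SSYT_n(\theta)$.

Group the tableaux which are not $\mu$-lattice according to the shortest prefix $v$ of $u(T)$ for which $\beta=\mu+\ct(v)$ is not a partition. The group belonging to $v$ consists of all $T$ such that $u(T)$ begins with $v$, so it contributes $A(y^\mu y_vF_{\theta,v})$. We show that this is zero.

By minimality, $v$ ends in a letter $i+1\geq2$ with $\beta_{i+1}=\beta_i+1$. This letter is free in every tableau of the group. Otherwise, by \eqref{eqn-blocks}, the subword of $v$ in the letters $i,i+1$ would end in $i^p(i+1)^k$ with $1\leq k\leq p$. The prefix $v'$ preceding these $p+k$ letters would then give $\beta'=\mu+\ct(v')$ with $\beta'_{i+1}-\beta'_i=1+p-k>0$, against minimality. Hence $F_{\theta,v}\in\ker\partial_i$ by Lemma \ref{lem-kernel}.

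The monomial $x^\delta y^\mu y_v$ has degree $n-i+\beta_i$ in each of $x_i$ and $x_{i+1}$, so it also lies in $\ker\partial_i$. By Lemma \ref{lem-operators}, $\partial_{w_0}$ kills the product $x^\delta y^\mu y_vF_{\theta,v}$.
\end{proof}

\begin{cor}\label{cor-alternant}
If $\lambda$ has at most $n$ rows, then $F_\lambda=A(y^\lambda)$. Otherwise $F_\lambda=0$.
\end{cor}

\begin{proof}
The only $0$-lattice tableau of shape $\lambda$ is $T_\lambda$. Indeed, if the first $r-1$ rows agree with those of $T_\lambda$, then the largest entry of row $r$ is at most $r$ by the lattice condition, and the smallest is at least $r$ by column strictness. Now take $\mu=0$ in \eqref{eqn-main}, and use $A(1)=1$ and $y_{u(T_\lambda)}=y^\lambda$. If $\lambda$ has more than $n$ rows, $\SSYT_n(\lambda)$ is empty.
\end{proof}

\begin{example}\label{ex-no-pairs}
Take $n=2$, $\mu=0$, and $\theta=(4)$. The four tableaux which are not $0$-lattice have $u(T)=2w$ with $w=111,211,221,222$. Apart from a common nonzero left factor, their contributions are the elements $\partial_1(y_w)$, namely
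\begin{equation*}
x_1^2+x_1x_2+x_2^2,\qquad -x_1x_2,\qquad -x_1x_2,\qquad -x_1^2+x_1x_2-x_2^2.
\end{equation*}
These add up to zero, although no two of them cancel.
\end{example}

\subsection{Comparison of the definitions}\label{subsec-comparison}

Each of the three definitions corresponds to the case $\mu=0$ of \eqref{eqn-main} for a suitable $\theta$: a straight shape, a union of separate rows, or a rotated straight shape.

\begin{thm}[Ellis]\label{thm-coincide}
For every partition $\lambda$ and every $n$,
\begin{equation*}
s^s_\lambda=s^K_\lambda=s^p_\lambda=\overline{F_\lambda}.
\end{equation*}
\end{thm}

\begin{proof}
\textit{Odd-symmetrized functions.} We may assume that $\lambda$ has at most $n$ rows. With $\eta=(-1)^{\binom{n-1}2}$, the definitions give $x_ix^\delta=\eta\,x^\delta y_i$ and $y_i^{w_0}=\eta\,\overline{y_i}$. Since $A(y^\lambda)=F_\lambda$ is homogeneous of degree $|\lambda|$,
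\begin{equation*}
s^s_\lambda=\eta^{|\lambda|}A(y^\lambda)^{w_0}=\overline{F_\lambda}.
\end{equation*}

\textit{Kostka functions.} Let $\theta$ have rows of lengths $\alpha_1,\alpha_2,\ldots$ from the top down, with no two boxes in one column. Every filling of $\theta$ is semistandard, and $\overline{F_\theta}=h_\alpha$. By Lemma \ref{lem-companion}(1), the companions of the $0$-lattice fillings of $\theta$ with content $\lambda$ are the elements of $\SSYT(\lambda,\alpha)$. So \eqref{eqn-main}, Lemma \ref{lem-companion}(2), and Corollary \ref{cor-alternant} give $F_\theta=\sum_\lambda K_{\lambda\alpha}F_\lambda$. Thus the $\overline{F_\lambda}$ solve \eqref{eqn-kostka}, and $s^K_\lambda=\overline{F_\lambda}$.

\textit{Plactic functions.} Again assume that $\lambda$ has at most $n$ rows. Let $\theta$ be $\lambda$ rotated by $180^\circ$. Rotating a tableau and replacing each entry $j$ by $n+1-j$ is a bijection $\SSYT_n(\lambda)\to\SSYT_n(\theta)$, and it shows that
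\begin{equation}\label{eqn-rotate}
\overline{s^p_\lambda}=(-1)^{dN(\lambda)+N(\lambda)}F_\theta.
\end{equation}
Let $U\in\SSYT_n(\theta)$ have $1,2,3,\ldots$ down each column. It is $0$-lattice, because each $j+1$ is read after the $j$ above it. No other $T\in\SSYT_n(\theta)$ is $0$-lattice. To see this, let $B$ be the first box in reading order at which $T$ and $U$ differ, so that $t=T(B)>U(B)$. Consider the entries read before $B$. Those in columns weakly left of $B$ are less than $U(B)\leq t-1$. Each column to the right of $B$ supplies $1,2,\ldots,t'$ for some $t'\geq t$. So $t-1$ and $t$ occur equally often before $B$, and the lattice condition fails at $B$. By \eqref{eqn-main}, then, $F_\theta=A(y_{u(U)})$.

It remains to sort $y_{u(U)}$. Read $U$ down its columns, starting with the rightmost, to get a word $c$. Compared with $u(U)$, this reverses the $NW(\lambda)$ pairs of boxes in which one is strictly above and strictly left of the other. The word $c$ is also obtained by reading $T_\lambda$ down its columns, starting with the leftmost. Reading $T_\lambda$ instead by rows, from the top and from left to right, reverses $NE(\lambda)$ pairs. In both steps the two entries of a reversed pair are distinct, so
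\begin{equation*}
y_{u(U)}=(-1)^{NW(\lambda)}y_c=(-1)^{NW(\lambda)+NE(\lambda)}y^\lambda.
\end{equation*}
By \eqref{eqn-N}, this sign cancels the one in \eqref{eqn-rotate}. Hence $\overline{s^p_\lambda}=A(y^\lambda)=F_\lambda$.
\end{proof}

From now on $s_\lambda$ denotes the common value.

%
\section{The Littlewood-Richardson rule}\label{sec-lr}
%

\begin{thm}[Ellis's odd Littlewood-Richardson rule]\label{thm-lr}
For all partitions $\mu$ and $\nu$ we have $s_\mu s_\nu=\sum_\lambda c^\lambda_{\mu\nu}s_\lambda$, in $\osym$ and in every $\osym_n$, where
\begin{equation}\label{eqn-lr}
c^\lambda_{\mu\nu}=(-1)^{N(\mu)+N(\lambda)}
\sum_{\substack{S\in\SSYT(\lambda/\mu,\nu)\\ w_r(S)\text{ is Yamanouchi}}}(-1)^{N^<(S)}.
\end{equation}
\end{thm}

\begin{proof}
It suffices to work in $n$ variables. If $\mu$ has more than $n$ rows, both sides vanish. Otherwise, Proposition \ref{prop-main} and Corollary \ref{cor-alternant} give
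\begin{equation}\label{eqn-product}
F_\mu F_\nu=\sum_{\substack{T\in\SSYT_n(\nu)\\ T\text{ is }\mu\text{-lattice}}}A(y^\mu y_{u(T)}).
\end{equation}
For each such $T$, the vector $\lambda=\mu+\ct(T)$ is a partition with at most $n$ rows. By Lemma \ref{lem-companion}(1), passing to companions matches the $T$ giving a fixed $\lambda$ with the $0$-lattice tableaux $S\in\SSYT(\lambda/\mu,\nu)$. These are the tableaux in \eqref{eqn-lr}. By Lemma \ref{lem-companion}(2), the term of $T$ is $(-1)^{N(\mu)+N(\lambda)+N^<(S)}F_\lambda$. Thus $F_\mu F_\nu=\sum_\lambda c^\lambda_{\mu\nu}F_\lambda$. Now apply the ring automorphism $f\mapsto\overline f$ and Theorem \ref{thm-coincide}.
\end{proof}

\begin{example}
Let $\mu=\nu=(2,1)$ and $n\geq4$. The words $u(T)$ in \eqref{eqn-product} are
\begin{equation*}
112,\quad113,\quad212,\quad213,\quad312,\quad314,\quad323,\quad324.
\end{equation*}
Sorting $y_1^2y_2\,y_{u(T)}$ produces the signs $+,+,+,+,-,+,-,-$. The two terms with $\lambda=(3,2,1)$ cancel, as observed in \cite{Ellis}, and we are left with
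\begin{equation*}
s_{21}s_{21}=s_{42}+s_{411}+s_{33}+s_{3111}-s_{222}-s_{2211}.
\end{equation*}
\end{example}

\begin{rem}
The triangle and hive forms of the rule in \cite[Section 4.3]{Ellis} are rewritings of \eqref{eqn-lr} in other coordinates. Apart from the edge which records $\mu$, the entries of the triangle of $S$ are the row multiplicities used above to define its companion.
\end{rem}

\begin{thebibliography}{EKL14}

\bibitem[BK72]{BK72}
E.~A. Bender and D.~E. Knuth.
\newblock Enumeration of plane partitions.
\newblock {\em Journal of Combinatorial Theory, Series A}, 13:40--54, 1972.

\bibitem[BrK22]{BrK}
J.~Brundan and A.~Kleshchev.
\newblock Odd Grassmannian bimodules and derived equivalences for spin symmetric groups.
\newblock 2022. arXiv:2203.14149.

\bibitem[Ell11]{Ellis}
A.~P. Ellis.
\newblock The odd Littlewood-Richardson rule.
\newblock 2011. arXiv:1111.3932.

\bibitem[EK11]{EK}
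A.~P. Ellis and M.~Khovanov.
\newblock The Hopf algebra of odd symmetric functions.
\newblock 2011. arXiv:1107.5610.

\bibitem[EKL11]{EKL}
A.~P. Ellis, M.~Khovanov, and A.~D. Lauda.
\newblock The odd nilHecke algebra and its diagrammatics.
\newblock 2011. arXiv:1111.1320.

\bibitem[Ful97]{Fulton}
W.~Fulton.
\newblock {\em Young tableaux}.
\newblock Cambridge University Press, Cambridge, 1997.

\bibitem[Gas98]{Gasharov}
V.~Gasharov.
\newblock A short proof of the Littlewood-Richardson rule.
\newblock {\em European Journal of Combinatorics}, 19:451--453, 1998.

\bibitem[Li13]{Li}
Y.~Li.
\newblock $q$-symmetric functions and $q$-quasisymmetric functions.
\newblock 2013. arXiv:1306.0224.

\bibitem[Lit90]{Littelmann}
P.~Littelmann.
\newblock A generalization of the Littlewood-Richardson rule.
\newblock {\em Journal of Algebra}, 130:328--368, 1990.

\bibitem[RS98]{RS}
J.~B. Remmel and M.~Shimozono.
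\newblock A simple proof of the Littlewood-Richardson rule and applications.
\newblock {\em Discrete Mathematics}, 193:257--266, 1998.

\bibitem[Ste02]{Stembridge}
J.~R. Stembridge.
\newblock A concise proof of the Littlewood-Richardson rule.
\newblock {\em Electronic Journal of Combinatorics}, 9:N5, 2002.

\bibitem[vL99]{vL}
M.~A.~A. van Leeuwen.
\newblock The Littlewood-Richardson rule, and related combinatorics.
\newblock 1999. arXiv:math/9908099.

\bibitem[Wal96]{Walton}
M.~A. Walton.
\newblock Demazure characters and affine fusion rules.
\newblock 1996. arXiv:hep-th/9612159.

\end{thebibliography}

\end{document}
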